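\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bDel}{\boldsymbol{\Delta}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SINR}{\mathrm{SINR}}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
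\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of Gaussian MIMO BC-MAC Duality With Multiple Transmit Covariance Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian multiple-input multiple-output (MIMO) broadcast channel (BC) with a linear transmit covariance constraint has the same signal-to-interference-plus-noise ratio (SINR) and capacity regions as a multiple access channel (MAC) whose noise covariance is the constraint matrix. Under several constraints, its largest weighted sum rate is the minimum over a family of such MACs. This is the general BC-MAC duality of Zhang, Zhang, Liang, Xin, and Poor. This paper gives an elementary proof of both statements. For the first, the MAC powers are raised as far as possible without letting any substream exceed its BC SINR. No linear system is solved, and linear precoding and dirty paper coding are covered together. For the second, the Lagrange dual function of the BC is seen to be concave up to a smooth term. It is therefore differentiable, and setting a derivative to zero closes the duality gap. Neither the sufficiency of the Karush-Kuhn-Tucker conditions nor a minimax theorem is needed.
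\end{abstract}

\section{Introduction}

The rates and SINRs of a Gaussian MIMO BC are non-concave functions of the transmit parameters, and are usually optimized by passing to a dual MAC. Zhang \emph{et al.} \cite{ZZ} extended this device from the sum power constraint to general linear constraints on the transmit covariance matrix $\bQ$. Their general BC-MAC duality has two parts (statement numbers refer to the arXiv version):
\begin{enumerate}
\item \emph{Single Constraint (\cite[Prop.~1, Cors.~1 and 2]{ZZ}):} The BC with $\tr(\bQ\bA)\le P$ and the MAC with noise covariance $\bA$ and weighted sum power $P$ have the same SINR region, under either the nonlinear or the linear strategy, and the same capacity region.
\item \emph{Multiple Constraints (\cite[Props.~3 and 4]{ZZ}):} Under $\tr(\bQ\bA_l)\le P_l$, $l=1,\dots,L$, the largest weighted sum rate is the smallest of the values obtained by keeping only one nonnegative combination of the constraints.
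\end{enumerate}

The first part descends from the sum power duality of Rashid-Farrokhi \emph{et al.} \cite{RF}, Viswanath and Tse \cite{VT}, and Schubert and Boche \cite{SB}. The usual proofs write a linear system for the dual powers and show that it has a nonnegative solution. This is done through the spectral radius of an interference matrix (see the review in \cite{LLPY}), through M-matrices \cite{HJ}, or through linear programming duality \cite{SCR}. Liu \emph{et al.} \cite{LLXL} extended the result to general interference patterns with one linear constraint. The proof in \cite{ZZ} is written for dirty paper coding (DPC), where the system is triangular, and the linear case is stated without proof. The capacity statement is reduced there to the covariance transformation of Vishwanath \emph{et al.} \cite{VJG}.

The second part is the harder one, since it asserts that a non-convex problem has no duality gap. In \cite{ZZ} it is deduced from the sufficiency of the Karush-Kuhn-Tucker (KKT) conditions for the BC. The other established route is the minimax duality of Yu \cite{Yu} and Yu and Lan \cite{YL}, developed further in \cite{HPC,CY,DRU}, which matches the saddle points and Lagrange multipliers of two convex-concave problems. Recently, Shen \emph{et al.} \cite{SACY} rederived the sum-capacity duality by fractional programming.

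\subsection{Overview of the Main Results}

We prove both parts from scratch. The first rests on the choice of a maximal power vector (Proposition~\ref{p:sinr}). The second rests on one chain of three inequalities (Proposition~\ref{p:diff}), followed by an unconstrained minimization (Proposition~\ref{p:multi}). The only tools are compactness, the Cauchy-Schwarz inequality, the rank-one determinant formula, and the concavity of the log-determinant. Singular constraint matrices are allowed. The algorithms of \cite{ZZ}, and its applications to nonlinear constraints and to beamforming, are not revisited.

Several ingredients are borrowed. The cancellation of cross terms in \eqref{e:sum} is the one used in \cite{ZZ,HJ}. The monotonicity behind the maximal choice is familiar from Yates' theory of power control \cite{Yates}. The passage from SINRs to rates follows \cite{VG,VT}. The sandwich in Proposition~\ref{p:diff} is the envelope argument of Benveniste and Scheinkman \cite{BS}. The logarithmic barrier is standard \cite[Sec.~11.2]{BV}, and was used numerically for this problem in \cite{HPC}. To our knowledge, what is new is the maximal choice as a proof of duality, and the observation that duality makes the envelope argument applicable to the BC.

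\subsection{Organization and Notation}

Section~\ref{s:model} sets up the model. Section~\ref{s:dual} treats one constraint, Section~\ref{s:cap} treats several, and Section~\ref{s:end} concludes. The Appendix contains a limiting argument, a restatement in terms of regions, and an example.

We write $(\cdot)^H$ for the conjugate transpose and $|\cdot|$ for the determinant of a matrix. The symbols $\succeq$ and $\succ$ refer to the semidefinite order, and inequalities between vectors are entrywise.

\section{System Model}\label{s:model}

User $i$ of the BC receives
\[
\by_i=\bH_i\bx+\bz_i,\qquad i=1,\dots,K,
\]
where $\bH_i$ is $N_r\times N_t$ and $\bz_i\sim\mathcal{CN}(0,\sigma_i^2\bI)$ with $\sigma_i>0$. The input is a sum of independent substreams $a=1,\dots,n$, listed user by user. Their number is arbitrary. Substream $a$ belongs to user $i(a)$, has power $p_a\ge0$, and has unit-norm transmit and receive beamformers $\bu_a$ and $\bv_a$. The transmit covariance matrices are
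\[
\bQ_i=\sum_{a:\,i(a)=i}p_a\bu_a\bu_a^H,\qquad \bQ=\sum_i\bQ_i .
\]

\subsection{Encoding and Decoding Strategies}

A strategy specifies which substreams $b\ne a$ interfere with substream $a$. In the nonlinear strategy, DPC with successive cancellation, these are the $b>a$. In the linear strategy they are all $b\ne a$. Any other pattern is also allowed. Let $G_{ab}=|\bv_a^H\bH_{i(a)}\bu_b|^2$ if $b$ interferes with $a$, and $G_{ab}=0$ otherwise. With $d_a=|\bv_a^H\bH_{i(a)}\bu_a|^2$ and $s_a=\sigma_{i(a)}^2$,
\begin{equation}\label{e:sinr}
\SINR_a=\frac{d_a\,p_a}{s_a+\sum_bG_{ab}\,p_b}.
\end{equation}
The DPC rate of user $i$, for encoding in index order, is
\[
r_i=\log\frac{|\sigma_i^2\bI+\bH_i(\sum_{k\ge i}\bQ_k)\bH_i^H|}{|\sigma_i^2\bI+\bH_i(\sum_{k>i}\bQ_k)\bH_i^H|}.
\]

\subsection{Constraints and Regions}

A linear constraint has the form $\tr(\bQ\bA)\le P$ with $\bA\succeq0$ and $P>0$. Setting $c_a=\bu_a^H\bA\bu_a$, we have $\tr(\bQ\bA)=\sum_ac_ap_a$.

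A nonnegative vector of SINRs or rates is \emph{achievable} if some choice of parameters that obeys the constraints attains or exceeds it. The \emph{SINR region} is the set of achievable SINR vectors. For targets $\gamma_a>0$, the \emph{SINR balancing problem} asks for the supremum of all $\alpha$ such that $(\alpha\gamma_a)_a$ is achievable. The \emph{capacity region} is the closed convex hull of the achievable rate vectors over all orders of the users. As in \cite{ZZ}, this name is justified by \cite{WSS}, where it is shown that no code does better than DPC when $\bQ$ is confined to a compact set. No proof below uses that result.

\section{General BC-MAC Duality}\label{s:dual}

We first take $\bA\succ0$, so that every $c_a$ is positive.

\begin{definition}[\cite{ZZ}]
The dual MAC has channel matrices $\bH_i^H$ and noise covariance $\bA$. Substream $a$ is sent along $\bv_a$ with power $q_a$ and is received along $\bu_a$. It is disturbed by exactly those substreams that it disturbs in the BC. The covariance matrices $\bS_i=\sum_{a:\,i(a)=i}q_a\bv_a\bv_a^H$ are subject to
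\[
\sum_i\sigma_i^2\tr(\bS_i)=\sum_as_aq_a\le P.
\]
\end{definition}

The SINRs of the dual MAC, and its rates when the users are decoded in the order $K,\dots,1$, are
\begin{equation}\label{e:mac}
\SINR_a^{(m)}=\frac{d_a\,q_a}{c_a+\sum_bG_{ba}\,q_b},\qquad
r_i^{(m)}=\log\frac{|\bA+\sum_{k\le i}\bH_k^H\bS_k\bH_k|}{|\bA+\sum_{k<i}\bH_k^H\bS_k\bH_k|}.
\end{equation}
Its regions are defined in the same way as those of the BC.

\begin{proposition}\label{p:sinr}
Fix any strategy and any beamformers. For every $\bp\ge0$ there is a $\bq\ge0$, and for every $\bq\ge0$ there is a $\bp\ge0$, such that
\[
\SINR_a^{(m)}=\SINR_a\ \text{ for all }a,\qquad\sum_as_aq_a=\sum_ac_ap_a .
\]
Hence the two channels have the same SINR region, and their balancing problems have the same optimal value and the same optimal beamformers.
\end{proposition}

\begin{proof}
Given $\bp$, define
\[
e_a(\bq)=p_a\Big(c_a+\sum_bG_{ba}q_b\Big)-q_a\Big(s_a+\sum_bG_{ab}p_b\Big).
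\]
If $e_a(\bq)=0$, the two SINRs of substream $a$ agree. On summing over $a$ the double sums cancel, so
\begin{equation}\label{e:sum}
\sum_ae_a(\bq)=\sum_ac_ap_a-\sum_as_aq_a .
\end{equation}
The set of $\bq\ge0$ with all $e_a(\bq)\ge0$ contains $0$, is closed, and is bounded by \eqref{e:sum}. Choose a point of it at which $\sum_aq_a$ is largest. If some $e_a$ were positive there, a small increase of $q_a$ would keep it positive and would lower no other $e_b$, contradicting maximality. Thus every $e_a$ vanishes, and \eqref{e:sum} gives the equality of powers. For the converse, exchange $(\bp,\bs,\bG)$ with $(\bq,\bc,\bG^T)$, which exchanges the SINRs in \eqref{e:sinr} and \eqref{e:mac}.
\end{proof}

The statement for rates follows by splitting each covariance matrix into substreams.

\begin{corollary}\label{c:rate}
For all $\bQ_1,\dots,\bQ_K\succeq0$ there are $\bS_1,\dots,\bS_K\succeq0$ with $r_i^{(m)}\ge r_i$ for every $i$ and $\sum_i\sigma_i^2\tr(\bS_i)=\tr(\bQ\bA)$. The same holds with the roles of the channels reversed. Hence the BC and its dual MAC have the same capacity region.
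\end{corollary}

\begin{proof}
For $\bB\succ0$ and $\bv\ne0$, the Cauchy-Schwarz inequality gives
\[
1+\frac{|\bv^H\bff|^2}{\bv^H\bB\bv}\le1+\bff^H\bB^{-1}\bff=\frac{|\bB+\bff\bff^H|}{|\bB|},
\]
with equality for a suitable $\bv$. In the nonlinear strategy, let $\bff$ be the received signal vector of a substream and $\bB$ the covariance of its noise and interference. The product of the right-hand sides over the substreams of user $i$ telescopes. So in either channel, the rate of user $i$ is at least $\sum_{a:\,i(a)=i}\log(1+\SINR_a)$, with equality for the best receive beamformers. Now split the given covariance matrices into eigenmodes, choose the best receive beamformers, and apply Proposition~\ref{p:sinr}. Other orders are handled by relabeling the users.
\end{proof}

When $\bA$ is singular, the denominators in \eqref{e:mac} may vanish. We then define these quantities as their limits under the noise covariance $\bA+\epsilon\bI$ as $\epsilon\downarrow0$. The following consequence is verified in Appendix~\ref{a:sing}.

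\begin{corollary}\label{c:sing}
For any $\bA\succeq0$, the achievable SINR vectors of the two channels have the same closure, and so do the achievable rate vectors for each order. In particular, the balancing values agree, and so do the capacity regions.
\end{corollary}

\begin{remark}
For DPC alone, the triangular system of \cite{ZZ} is already easy to solve, and the saving in Proposition~\ref{p:sinr} is small. The gain is that the same few lines cover every interference pattern. The identity \eqref{e:sum}, which all that remains of the usual computation, now supplies the existence of the dual powers as well as their sum.
\end{remark}

\section{Capacity Computation}\label{s:cap}

Given positive weights, label the users so that $w_1\ge\dots\ge w_K$, and put $w_{K+1}=0$. Let
\[
R(\{\bQ_i\})=\sum_iw_ir_i .
\]
This labeling is implicit in \cite{ZZ}, where the MAC problem is treated as a convex program, and is explicit in \cite{HPC}. It gives the best encoding order (Appendix~\ref{a:region}), and Proposition~\ref{p:multi} is false without it (Appendix~\ref{a:order}). Summation by parts in \eqref{e:mac} yields
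\begin{equation}\label{e:abel}
\sum_iw_ir_i^{(m)}+w_1\log|\bA|=\sum_i(w_i-w_{i+1})\log\Big|\bA+\sum_{k\le i}\bH_k^H\bS_k\bH_k\Big|.
\end{equation}
The point to note is that the right-hand side is concave in $\bA$ and the $\bS_i$ \emph{jointly}.

\subsection{Single Linear Transmit Covariance Constraint}

We replace the constraint by a price. For $\bA\succ0$, let
\begin{equation}\label{e:D}
D(\bA)=\max_{\bQ_i\succeq0}\big[R(\{\bQ_i\})-\tr(\bQ\bA)\big].
\end{equation}
The maximum exists because $R$ grows at most logarithmically in $\tr(\bQ)$. Taking all $\bQ_i=0$ shows that $D\ge0$.

\begin{proposition}\label{p:diff}
If $\{\bQ_i\}$ is any maximizer in \eqref{e:D}, then for small Hermitian $\bDel$,
\[
D(\bA+\bDel)=D(\bA)-\tr(\bQ\bDel)+O(\|\bDel\|^2).
\]
\end{proposition}

\begin{proof}
By Corollary~\ref{c:rate},
\[
D(\bA)=\max_{\bS_i\succeq0}\sum_i\big[w_ir_i^{(m)}-\sigma_i^2\tr(\bS_i)\big].
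\]
Maximizing a jointly concave function over some of its variables leaves a concave function. Hence, by \eqref{e:abel}, $C(\bX)=D(\bX)+w_1\log|\bX|$ is concave on $\bX\succ0$. By \eqref{e:D}, the smooth function
\[
\ell(\bX)=R(\{\bQ_i\})-\tr(\bQ\bX)+w_1\log|\bX|
\]
satisfies $\ell\le C$, with equality at $\bA$. Therefore
\[
\ell(\bA+\bDel)\le C(\bA+\bDel)\le2C(\bA)-C(\bA-\bDel)\le2\ell(\bA)-\ell(\bA-\bDel).
\]
The outer terms differ by $O(\|\bDel\|^2)$, and so the first two do as well. The difference of the first two is $D(\bA+\bDel)-D(\bA)+\tr(\bQ\bDel)$.
\end{proof}

\subsection{Multiple Linear Transmit Covariance Constraints}

Let $\bA_l\succeq0$ and $P_l>0$ for $l=1,\dots,L$. For $\lambda\in[0,\infty)^L$, write $\bA_\lambda=\sum_l\lambda_l\bA_l$ and $P_\lambda=\sum_l\lambda_lP_l$, and define
\begin{align*}
V&=\sup\{R(\{\bQ_i\}):\ \bQ_i\succeq0,\ \tr(\bQ\bA_l)\le P_l\text{ for all }l\},\\
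g(\lambda)&=\sup\{R(\{\bQ_i\}):\ \bQ_i\succeq0,\ \tr(\bQ\bA_\lambda)\le P_\lambda\}.
\end{align*}
For $\lambda\ne0$, Corollaries~\ref{c:rate} and \ref{c:sing} identify $g(\lambda)$ with the largest weighted sum rate of the dual MAC with noise covariance $\bA_\lambda$ and power $P_\lambda$.

\begin{proposition}\label{p:multi}
$V=\inf_{\lambda>0}g(\lambda)=\min_{\lambda\ge0}g(\lambda)$.
\end{proposition}

\begin{proof}
Combining constraints enlarges the feasible set, so $V\le g(\lambda)$ for all $\lambda$. We may assume $\sum_l\bA_l\succ0$. Indeed, if some $\bH_i$ does not vanish on the common null space of the $\bA_l$, then $V=\infty$; otherwise that space plays no role and can be discarded.

Fix $\epsilon>0$. Since $D$ is continuous and nonnegative, the function
\[
D(\bA_\lambda)+\sum_l(\lambda_lP_l-\epsilon\log\lambda_l)
\]
attains a minimum on $(0,\infty)^L$, at $\lambda$ say. Let $\{\bQ_i\}$ be a maximizer in \eqref{e:D} for $\bA_\lambda$. By Proposition~\ref{p:diff}, the vanishing of the partial derivatives reads
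\[
P_l-\tr(\bQ\bA_l)=\epsilon/\lambda_l>0,\qquad l=1,\dots,L.
\]
Thus $\{\bQ_i\}$ obeys all $L$ constraints, and
\[
g(\lambda)\le D(\bA_\lambda)+P_\lambda=R(\{\bQ_i\})+L\epsilon\le V+L\epsilon .
\]
This proves the first equality.

It remains to see that the value is attained. As $g$ is invariant under scaling of $\lambda$, there are $\lambda^{(j)}\to\lambda^*$ in the unit simplex with $g(\lambda^{(j)})\to V$. If $\{\bQ_i\}$ is feasible for $g(\lambda^*)$ and $0<\theta<1$, then $\{\theta\bQ_i\}$ is feasible for $g(\lambda^{(j)})$ for all large $j$. So $R(\{\theta\bQ_i\})\le V$, and letting $\theta\uparrow1$ gives $g(\lambda^*)\le V$.
\end{proof}

In terms of regions the result takes the following form; see Appendix~\ref{a:region}.

\begin{corollary}\label{c:region}
If $\sum_l\bA_l\succ0$, the capacity region of the BC under the $L$ constraints is the intersection, over $\lambda>0$, of the capacity regions of the dual MACs with noise covariance $\bA_\lambda$ and power $P_\lambda$.
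\end{corollary}

\subsection{Relationship to Earlier Proofs}

A duality gap can arise in a non-convex problem when the priced problem has several maximizers that use the resources differently, so that only their average is feasible. Proposition~\ref{p:diff} excludes this, because all maximizers of \eqref{e:D} have the same total covariance $\bQ=-\nabla D(\bA)$.

The proof in \cite{ZZ} instead shows that a non-optimal KKT point of the BC problem is not a local maximum, using the continuity of the covariance transformation. A KKT point need not be a local maximum, so a further argument is required there. The present proof never differentiates $R$, and it uses the transformation only through the values it preserves.

The minimax approach \cite{Yu,YL,DRU} uses convexity of the MAC objective in the noise covariance, finds a saddle point, and relates the BC solution to its Lagrange multipliers. Rank-deficient matrices need separate care in such formulas \cite{CY}. Here the BC solution is simply any maximizer of \eqref{e:D}, and the ranks of the $\bH_i$, $\bQ_i$, and $\bS_i$ are irrelevant.

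\section{Conclusions}\label{s:end}

The general BC-MAC duality follows from two short arguments. A maximal power vector equalizes the SINRs of the two channels. The resulting MAC expression makes the dual function of the BC differentiable, and this reduces any number of linear constraints to one.

\appendices

\section{Proof of Corollary \ref{c:sing}}\label{a:sing}

The quantities in \eqref{e:mac} do not decrease when the noise covariance decreases. This is clear for the SINRs. For the rates it follows from
\begin{equation}\label{e:mono}
r_i^{(m)}=\log|\bI+\bS_i^{1/2}\bH_i\bB^{-1}\bH_i^H\bS_i^{1/2}|,
\end{equation}
where $\bB$ is the covariance of noise and interference. So the limits exist in $[0,\infty]$.

Fix a strategy, or an order in the case of rates. Let $T_\epsilon$ be the achievable set for the matrix $\bA+\epsilon\bI$, which is common to both channels by Proposition~\ref{p:sinr} and Corollary~\ref{c:rate}. It is contained in the achievable set of each channel for $\bA$. Conversely, BC powers that are feasible for $\bA$, once multiplied by $\theta<1$, are feasible for $\bA+\epsilon\bI$ when $\epsilon$ is small, and their SINRs and rates are continuous in $\theta$. MAC powers remain feasible for every $\epsilon$, and their SINRs and rates converge by definition. Hence both achievable sets have the same closure as $\bigcup_{\epsilon>0}T_\epsilon$.

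The capacity region depends only on these closures. So does the balancing value, because the achievable sets are downward closed and all $\gamma_a>0$. \hfill$\blacksquare$

\section{Proof of Corollary \ref{c:region}}\label{a:region}

Corollary~\ref{c:rate} shows that the BC region lies in each MAC region.

Next fix sorted weights and $\lambda>0$. In the MAC, under any decoding order, deleting users $i+1,\dots,K$ can only raise the other rates, by \eqref{e:mono}, and the remaining rates telescope. So the rates of users $1,\dots,i$ sum to at most
\[
\log\Big|\bA_\lambda+\sum_{k\le i}\bH_k^H\bS_k\bH_k\Big|-\log|\bA_\lambda|.
\]
Multiply by $w_i-w_{i+1}$, add, and compare with \eqref{e:abel}. This shows that the weighted sum rate is at most $g(\lambda)$ throughout the MAC region. By Proposition~\ref{p:multi}, it is at most $V$ throughout the intersection. In particular, no encoding order of the BC beats the sorted one.

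Finally, the BC region is compact, convex, and downward closed in the nonnegative orthant. Any $\br\ge0$ outside it is therefore strictly separated from it by positive weights. After relabeling we have $\sum_iw_ir_i>V$, so $\br$ is outside the intersection. \hfill$\blacksquare$

\section{Necessity of the Ordering}\label{a:order}

Take $\bH_1=[\sqrt3,\,0]$, $\bH_2=[1,\,0]$, $\bH_3=[0,\,1]$, unit noise, unit per-antenna power limits, and the unsorted weights $(1,2,1)$. Let $t\in[0,1]$ be the power of users 2 and 3 on the first antenna. Then
\[
r_1+2r_2\le\log\frac{4(1+t)^2}{1+3t}\le\log4,\qquad r_3\le\log2,
\]
so $V\le\log8$. Now give power $y$ on the second antenna to user 3, and power $x$ on the first antenna to user 1 or to user 2. The weighted sum rate is
\[
\log(1+3x)+\log(1+y)\qquad\text{or}\qquad2\log(1+x)+\log(1+y).
\]
Both equal $\log8$ at $(1,1)$, where their gradients are $(3/4,1/2)$ and $(1,1/2)$. If $g(\lambda)\le\log8$, then $(1,1)$ would maximize both functions subject to $\lambda_1x+\lambda_2y\le\lambda_1+\lambda_2$, and both gradients would be multiples of $\lambda$. This is impossible, so $g(\lambda)>V$ for every $\lambda\ge0$.

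\end{document}
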